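\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Lines with many intersections and little concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Theorems of Guth--Katz type bound the number of intersection points of $n$ lines in $\R^d$ by about $n^{d/(d-1)}$, when $j$-dimensional varieties contain at most about $n^{(j-1)/(d-1)}$ of the lines. Guth and others (for $d=3$) and Sharir and Solomon (for $d=4$) asked whether the bound improves once the concentration is below these thresholds. We show that it does not, in any dimension. For every $d\ge3$ there is an $\eta>0$ such that $\Omega(n^{d/(d-1)})$ intersection points occur with only $O(n^{(j-1)/(d-1)-\eta})$ lines in any $j$-dimensional variety of bounded degree, for all $2\le j\le d-1$ at once. In $\R^3$ we obtain $\Omega(n^{3/2})$ points with at most $n^{1/4}$ lines in any plane or regulus. In $\R^4$ we obtain $\Omega(n^{4/3})$ points with a bounded number of lines in any hyperplane or quadric.
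\end{abstract}

\section{Introduction}

Let $L$ be a finite set of lines in $\R^d$, and write $P_r(L)$ for the set of points that lie on at least $r$ of them. Lines in a common plane or regulus can have quadratically many intersection points, so a useful bound on $|P_2(L)|$ has to limit the number of lines on varieties of low dimension. The basic result of this kind is the following.

\begin{theorem}[Guth and Katz \cite{GK}; see also \cite{Gu}]\label{th:gk}
If $L$ consists of $n$ lines in $\R^3$, and no plane or regulus contains more than $s$ of them, then
\[
|P_2(L)|=O\bigl(n^{3/2}+ns\bigr).
\]
\end{theorem}

In $\R^4$, Sharir and Solomon \cite{SS} proposed the bound
\begin{equation}\label{eq:ss}
|P_2(L)|=O\bigl(n^{4/3}+nq^{1/2}+ns\bigr),
\end{equation}
where $q$ limits the number of lines in a hyperplane or quadric, and $s$ the number in a plane. (As in Theorem~\ref{th:gk}, $s$ has to limit reguli too.) In general, the leading term is $n^{d/(d-1)}$, and it dominates as long as $j$-dimensional varieties contain at most
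\begin{equation}\label{eq:thr}
n^{(j-1)/(d-1)}
\end{equation}
lines, for $2\le j\le d-1$.

The standard examples that attain the leading term are grids, and these have flats that contain as many lines as \eqref{eq:thr} allows. It is natural to suspect that such rich subvarieties cause the extremal behavior. Accordingly, Guth and others asked whether the bound $n^{3/2}$ improves when $s=o(n^{1/2})$; see \cite{Ka}. Sharir and Solomon \cite[Section~5(b)]{SS} asked whether $n^{4/3}$ improves when $q=o(n^{2/3})$ and $s=o(n^{1/3})$.

We answer these questions in the negative. The main result holds in all dimensions and takes all varieties of bounded degree into account.

\begin{theorem}\label{th:main}
For every $d\ge3$ there is an $\eta>0$ with the following property. For every fixed $r\ge2$ and all large $n$, there is a set $L$ of at most $n$ lines in $\R^d$ such that
\[
|P_r(L)|=\Omega_{d,r}\bigl(n^{d/(d-1)}\bigr),
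\]
and such that, for all $2\le j\le d-1$ and all $D$, every $j$-dimensional variety of degree at most $D$ contains
\[
O_{d,r,D}\bigl(n^{(j-1)/(d-1)-\eta}\bigr)
\]
lines of $L$.
\end{theorem}

For the particular varieties named in the two original questions, much more is true.

\begin{theorem}\label{th:three}
For all $n\ge s\ge48$ there is a set $L$ of at most $n$ lines in $\R^3$, with at most $s$ of them in any surface of degree at most two, such that
\[
|P_2(L)|=\Omega\bigl(\min\{n^{3/2},\,n^{4/3}s^{2/3}\}\bigr).
\]
\end{theorem}

The term $ns$ in Theorem~\ref{th:gk} is attained by distributing the lines among $n/s$ generic planes. We thus obtain:

\begin{corollary}\label{co:three}
Theorem~\ref{th:gk} is tight throughout the range $n^{1/4}\le s\le n$.
\end{corollary}

\begin{theorem}\label{th:four}
For every $n\ge2$ there is a set $L$ of at most $n$ lines in $\R^4$, with at most $576$ of them in any hyperplane or quadric, such that $|P_2(L)|=\Omega(n^{4/3})$.
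\end{theorem}

We add three comments.

\noindent(a) Planes and reguli lie in hyperplanes. Hence Theorem~\ref{th:four} shows that the first term of \eqref{eq:ss} cannot be lowered even when $q$ and $s$ are constants. This settles the question of Sharir and Solomon in its whole range.

\noindent(b) The lines of Theorem~\ref{th:four} lie on a threefold of degree five. One could therefore try to save the question by also restricting varieties of higher degree. Theorem~\ref{th:main} shows that the answer remains negative.

\noindent(c) In three dimensions we fall short of a complete solution. For $s$ polynomially smaller than $n^{1/4}$, a gap remains between Theorems~\ref{th:gk} and~\ref{th:three}. In particular, we do not decide whether bounded $s$ forces $o(n^{3/2})$ intersection points. No new upper bound is proved here.

\paragraph{Background.}
The upper bounds are by now well developed. Sharir and Solomon \cite{SS} extended the incidence bound of Guth and Katz to $\R^4$. Guth and Zahl \cite{GZ} proved the bound $n^{4/3+\eps}$ on $|P_2(L)|$ in $\R^4$, under the thresholds \eqref{eq:thr} for varieties of bounded degree. Walsh \cite{Wa} proved the bound $O(n^{d/(d-1)})$ in every dimension and over every field, assuming that each $j$-dimensional variety $W$ contains $O(n^{(j-1)/(d-1)}\deg W)$ lines. The Guth--Katz theorems are also an ingredient in recent work on distinct distances \cite{TYZ}. None of these bounds decreases when the concentration falls below \eqref{eq:thr}.

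Our constructions have several precursors. Solomon and Zhang \cite{SZ} used lines on a quadric in $\R^4$ to show that the hypothesis on quadrics in \cite{SS} is needed. Rudnev \cite{Ru} turned point--plane incidences into intersections of lines on a three-dimensional quadric. The case $d=3$ of Theorem~\ref{th:main} is essentially his correspondence applied to rational points and planes of bounded height.

The lines behind Theorem~\ref{th:three} lie on a Hermitian surface, which is a familiar source of counterexamples over $\C$ and over finite fields \cite{KLT,EH}. The closest work is that of Zahl \cite{Za}, who relates lines on the complex Hermitian surface to tangent spheres. Under his correspondence, spheres with integer centers and radii give the complex counterpart of our example for $s=n^{1/4}$. We use $\Z[\sqrt2]$ in place of $\Z[i]$, which makes the lines real, and we reach smaller $s$ with a random polynomial, in the spirit of \cite{Bu,DL}.

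The threefold behind Theorem~\ref{th:four} is the quintic del Pezzo threefold. Its lines, and its description by self-polar triangles, are classical \cite{FN,Mu}. We prove the few facts about it that we need.

\paragraph{Overview of the proofs.}
For Theorem~\ref{th:main} we take a quadric of dimension $d$ that contains rational lines but no real planes. It has about $H^d$ rational points and about $H^{d-1}$ rational lines of height $O(H)$, and a typical point lies on several of these lines. This gives the required number of intersections. Unlike the points of a grid, most of these points lie on no subvariety of small height.

The main task is to convert this observation into a bound that is uniform over all varieties of a given degree. We sort the points into residue classes modulo a prime that is a little smaller than $H$ on the logarithmic scale. Most classes are small copies of the whole configuration, living in the neighboring lattices of Kneser \cite{Kn}. The determinant method of Bombieri and Pila \cite{BP} and Heath-Brown \cite{HB2} shows that, within one class, the points of a variety lie in a linear section of the quadric. It therefore suffices to remove the rich linear sections from each small copy, and this costs a negligible number of points.

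Theorem~\ref{th:three} uses a lattice cube of lines. Two of them are coplanar when the difference of their parameters is a zero of a quadratic form, and this form vanishes on no two-dimensional rational subspace. Theorem~\ref{th:four} realizes an extremal planar point--line configuration as the intersection pattern of lines in $\PP^6$, and then projects generically.

\section{Algebraic and Arithmetic Preliminaries}

A variety is a complex algebraic set, and its degree is the sum of the degrees of its irreducible components. We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ when $A\ll B\ll A$. Implied constants may depend on $d$, $r$, $D$ and $\eps$. The Euclidean norm is denoted by $|\cdot|$.

\subsection{Lattices}

We use standard facts from the geometry of numbers \cite{Ca,Sc}. A lattice $\Lambda$ of rank $\nu$ has a \emph{reduced basis} $b_1,\dots,b_\nu$, whose norms are comparable to the successive minima, in increasing order, and which satisfies
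\[
\prod_i|b_i|\asymp\det\Lambda,\qquad \Bigl|\sum_i c_ib_i\Bigr|\asymp\sum_i|c_i|\,|b_i| .
\]
In particular, a lattice of rank two has $O(1+H^2/\det\Lambda)$ primitive vectors of norm at most $H$.

The \emph{height} of a rational subspace $V\subset\R^N$, or of the corresponding projective subspace, is $\det(V\cap\Z^N)$. It equals the norm of the primitive Pl\"ucker vector of $V$, and also the height of the Euclidean orthogonal complement of $V$. We identify a rational projective point with a primitive integer vector, up to sign.

\subsection{Varieties}

The following facts are standard.

\begin{lemma}\label{le:ag}
\begin{enumerate}
\item[(a)] The lines on an irreducible surface of degree at most $D$, other than a plane, form a variety of dimension at most one and degree $O(1)$ in Pl\"ucker space.
\item[(b)] Let $Y\subset\PP^{N-1}$ be irreducible, of dimension $j$ and degree $e$. At every smooth point of $Y$, the gradients of the forms of degree $e$ that vanish on $Y$ span a space of dimension $N-1-j$. The singular locus of $Y$ has degree $O_{e,N}(1)$.
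\item[(c)] A projective variety over $\overline{\F}_p$ of dimension $j$ and degree $e$ has $O(ep^j)$ points over $\F_p$.
\end{enumerate}
\end{lemma}

For (b), one takes the equations of the generic projections of $Y$ to hypersurfaces in $\PP^{j+1}$.

\subsection{Rational points}

Put $N=d+2$, and let
\[
Q(x)=x_1x_2+x_3x_4+x_5^2+\dots+x_N^2,\qquad X=\{Q=0\}\subset\PP^{d+1}.
\]
Let $B(x,y)=Q(x+y)-Q(x)-Q(y)$, and note that $|Q(x)|\le|x|^2$. The form $Q$ has signature $(d,2)$. Such a form vanishes on no three-dimensional real subspace, so $X$ contains no real plane.

\begin{theorem}\label{th:count}
\begin{enumerate}
\item[(a)] \emph{(Classical; see \cite{HB1}.)} A fixed nondegenerate indefinite integral quadratic form in $N\ge5$ variables has $\asymp K^{N-2}$ primitive zeros of norm at most $K$, for large $K$.
\item[(b)] \emph{(Franke, Manin and Tschinkel \cite{FMT}.)} The quadric $X$ contains $O(H^{d-1})$ rational lines of height at most $H$.
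\item[(c)] \emph{(Heath-Brown \cite{HB2}, Broberg \cite{Br}.)} An irreducible curve of degree $e$ in $\PP^M$ has $O_{e,M,\eps}(H^{2/e+\eps})$ rational points of height at most $H$.
\item[(d)] \emph{(Heath-Brown \cite[Theorem~3]{HB2}.)} If $B_1,B_2,B_3\ge1$, then a nonsingular integral ternary quadratic form has $O_\eps((B_1B_2B_3)^{1/3+\eps})$ primitive zeros with $|c_i|\le B_i$, uniformly in its coefficients.
\end{enumerate}
\end{theorem}

Part (b) is the asymptotic formula of \cite{FMT} for the variety of lines on $X$. This is a flag variety, and its anticanonical class is $d-1$ times the Pl\"ucker class. Its Picard group over $\Q$ has rank one, so no logarithm appears. (For $d=4$ this uses the fact that $x_5^2+x_6^2$ is anisotropic.)

\subsection{Zeros in an affine subspace}

\begin{lemma}\label{le:aff}
Let $q$ be a fixed integral quadratic form of signature $(d,2)$. An affine subspace of dimension $\nu\ge4$ contains $O(K^{\nu-2+\eps})$ integer zeros of $q$ of norm at most $K$, uniformly in the subspace.
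\end{lemma}

\noindent{\bf Proof.}
Let $a$ be one of the zeros. Their differences lie in a $\nu$-dimensional subspace $V$ that is spanned by integer vectors of norm at most $2K$; add coordinate vectors if necessary. In a reduced basis of $V\cap\Z^N$, the zeros are $a+\sum c_ib_i$ with $|c_i|\ll K$. The polynomial $g(c)=q(a+\sum c_ib_i)$ has integer coefficients of size $K^{O(1)}$.

The radical of $q|_V$ has dimension at most two, so the quadratic part of $g$ has rank at least $\nu-2\ge2$. Moreover, $g$ has no rational linear factor. Otherwise $q$ would vanish on a real affine subspace of dimension $\nu-1\ge3$, and hence on its space of directions.

After a unimodular change of variables with bounded entries, the part of $g$ that is quadratic in $c_1,c_2$ has a nonzero coefficient of $c_1^2$ and a nonzero discriminant $\Delta$. Put $w=(c_3,\dots,c_\nu)$. Completing squares turns $g=0$ into
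\[
U_1^2-\Delta U_2^2=m(w),
\]
where $m$ has degree at most two, and $U_1,U_2$ are affine functions that determine $(c_1,c_2)$ for fixed $w$. All coefficients are integers of size $K^{O(1)}$.

When $m(w)\ne0$ there are $O(K^\eps)$ solutions, by the divisor bound for quadratic fields \cite[Lemma~3.5]{VW}. When $m(w)=0$ there are $O(K)$ solutions, and this happens for $O(K^{\nu-3})$ values of $w$ unless $m\equiv0$. If $m\equiv0$, then $\Delta$ is not a square, because $g$ has no rational linear factor, and each $w$ gives at most one solution.
\hfill$\Box$

\section{Proof of Theorem~\ref{th:main}}

Let $H$ be large. We construct the lines on $X$, and project them to $\R^d$ at the end. The first goal is a large set of rational points that is sparse on subvarieties.

\begin{proposition}\label{pr:points}
There is an $\eta_1=\eta_1(d)>0$ and a set $P_1$ of $\gg H^d$ rational points of $X$, of height at most $H$, with the following property. For $3\le j\le d-1$, every variety of dimension at most $j$ and degree at most $D$ contains $O(H^{j-\eta_1})$ points of $P_1$.
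\end{proposition}

For $d=3$ this follows from Theorem~\ref{th:count}(a). In the proof we may therefore assume that $d\ge4$.

\subsection*{Linear sections}

\begin{lemma}\label{le:small}
Let $q$ be a fixed integral quadratic form of signature $(d,2)$, and put $\theta=1/(3N^2)$. For large $K$ there is a set $S(q,K)$ of $\gg K^d$ primitive zeros of $q$, of norm at most $K$, such that, for $3\le j\le d-1$, every linear subspace of dimension $j+2$ contains $O(K^{j-\theta})$ of them.
\end{lemma}

\noindent{\bf Proof.}
Call a nonzero integer vector \emph{short} if its norm is at most $K^{1/(2N)}$. Start with all primitive zeros of norm at most $K$, and discard those that are orthogonal, in the Euclidean sense, to a short vector. There are $O(K^{1/2})$ short vectors. By Lemma~\ref{le:aff}, each of them removes $O(K^{d-1+\eps})$ zeros. Hence $\gg K^d$ zeros survive.

Let $V$ be a subspace of dimension $j+2<N$ that contains a surviving zero. We may assume that $V$ is rational. Its orthogonal complement contains no short vector, so $V$ has height $\gg K^{1/(2N)}$. The last vector of a reduced basis of $V\cap\Z^N$ thus has norm $\gg K^{1/(2N^2)}$.

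It follows that the integer vectors of $V$ of norm at most $K$ lie in $O(K^{1-1/(2N^2)})$ affine subspaces of dimension $j+1\ge4$. By Lemma~\ref{le:aff}, each of these contains $O(K^{j-1+\eps})$ zeros.
\hfill$\Box$

\subsection*{Residue classes}

Put $K=H^{1/(d+4)}$. Fix a set $\Pi$ of $\lceil\log H\rceil$ primes in the interval $[H/K,2H/K]$. Thus $p\asymp K^{d+3}$ for each $p\in\Pi$.

Let $p\in\Pi$ and $\xi\in X(\F_p)$. By Hensel's lemma, $\xi$ has a lift $x_0\in\Z^N$ with $p^2\mid Q(x_0)$. Define
\[
\Lambda^0_\xi=\{py : y\in\Z^N,\ p\mid B(x_0,y)\},\qquad \Lambda_\xi=\Z x_0+\Lambda^0_\xi .
\]
Then $\Lambda^0_\xi$ has index $p^{N+1}$ in $\Z^N$ and index $p$ in $\Lambda_\xi$, so $\det\Lambda_\xi=p^N$. The identity
\[
Q(\lambda x_0+py)=\lambda^2Q(x_0)+\lambda p\,B(x_0,y)+p^2Q(y)
\]
shows that $Q$ is divisible by $p^2$ on $\Lambda_\xi$. The vectors of $\Lambda_\xi\setminus\Lambda^0_\xi$ reduce to $\xi$ modulo $p$.

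Call $\xi$ \emph{round} if every nonzero vector of $\Lambda_\xi$ has norm at least $\eps_0p$, where $\eps_0<1$ is a small constant. A nonzero vector of smaller norm is not divisible by $p$, and it is a zero of $Q$, because $|Q|<p^2$ there. Hence a class that is not round is the reduction of a rational point of $X$ of height less than $\eps_0p$. There are $O((\eps_0p)^d)$ such points, whereas $|X(\F_p)|=p^d+O(p^{d-1})$. We can thus fix $\eps_0$ so that at least $p^d/2$ classes are round.

For a round class, a reduced basis $b_1,\dots,b_N$ of $\Lambda_\xi$ has $|b_i|\asymp p$. The form
\[
q_\xi(c)=p^{-2}\,Q\Bigl(\sum_i c_ib_i\Bigr)
\]
has signature $(d,2)$ and bounded integer coefficients. It therefore belongs to a finite list that depends only on $d$, and Lemma~\ref{le:small} applies to it with uniform constants.

Consider the vectors $\sum c_ib_i$ with $c\in S(q_\xi,\eps_1K)$, where the constant $\eps_1$ is small enough to make their norms at most $H$. Discard those that lie in $\Lambda^0_\xi$. The coordinate vectors of the discarded ones satisfy a common nontrivial linear congruence modulo $p$. The determinant of any $N$ of them is then divisible by $p$ and is $O(K^{d+2})$, so it is zero. Thus they lie in a hyperplane, and there are only $O(K^{d-1})$ of them.

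The remaining $\gg K^d$ vectors reduce to $\xi$. They are primitive in $\Z^N$, since they are primitive in $\Lambda_\xi$, are not divisible by $p$, and $\Lambda_\xi$ has $p$-power index.

Let $P^{(p)}$ be the set of points obtained in this way from all round classes. It has two properties:
\begin{enumerate}
\item[(i)] It consists of $\gg p^dK^d\gg H^d$ rational points of $X$ of height at most $H$.
\item[(ii)] For $3\le j\le d-1$, a linear subspace of dimension $j+2$ contains $O(K^{j-\theta})$ of its points from any one residue class modulo $p$.
\end{enumerate}
All the sets $P^{(p)}$ lie in a common set of size $O(H^d)$. By (i) and averaging, there is a constant $\gamma>0$ such that $\gg H^d$ points belong to $P^{(p)}$ for at least $\gamma|\Pi|$ primes $p\in\Pi$. These points form $P_1$.

\subsection*{From linear sections to all varieties}

We complete the proof of Proposition~\ref{pr:points}. Fix $3\le j\le d-1$, and a variety of dimension at most $j$ and degree at most $D$. Pass repeatedly to irreducible components and to singular loci. This yields $O(1)$ irreducible varieties, of dimension at most $j$ and degree $O(1)$, such that every point of the given variety is a smooth point of one of them. Let $Y$ be one of these varieties, let $e$ be its degree, and let $T$ be the set of points of $P_1$ at which $Y$ is smooth. It suffices to bound $|T|$.

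The forms of degree $e$ that vanish on $T$ are the solutions of a linear system, in $O(1)$ unknowns, with integer coefficients of size $H^{O(1)}$. By Cramer's rule, they have a basis of integer forms with coefficients of size $H^{O(1)}$. The complex span of this basis contains all forms of degree $e$ that vanish on $Y$. By Lemma~\ref{le:ag}(b), at each $x\in T$ some $N-1-j$ basis forms $f_1,\dots,f_{N-1-j}$ have linearly independent gradients.

A nonzero maximal minor of their Jacobian at $x$ is an integer of size $H^{O(1)}$. It is thus divisible by only $O(1)$ primes of $\Pi$. Hence, when $H$ is large in terms of $D$, there is a prime $p\in\Pi$ such that $x\in P^{(p)}$ and the gradients at $x$ are independent modulo $p$.

There are $O(\log H)$ choices for the forms $f_i$ and the prime $p$. Fix one of them, and let $T'$ be the corresponding subset of $T$. The reductions of the points of $T'$ lie on $j$-dimensional components of the common zero set of the $f_i$ over $\overline\F_p$. By B\'ezout's theorem and Lemma~\ref{le:ag}(c), $T'$ meets $O(p^j)$ residue classes.

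We claim that the points of $T'$ in one class span a linear subspace of dimension at most $j+2$. Let $x_0$ be one of them, and write any other as $x=\lambda x_0+py$, with $p\nmid\lambda$. Since $f_i(x_0)=f_i(x)=0$, Taylor's formula modulo $p^2$ gives
\[
\nabla f_i(x_0)\cdot y\equiv0\pmod p\qquad\text{for all } i .
\]
These congruences define a subspace $W\subset\F_p^N$ of dimension $j+1$. By Euler's identity, $W$ contains the reduction of $x_0$.

Choose a basis of $\Z_p^N$ that starts with $x_0$ and whose first $j+1$ vectors reduce to a basis of $W$. In this basis, the $j$ coordinates of $x$ that follow the first are divisible by $p$, and all later coordinates are divisible by $p^2$. The exterior product of any $j+3$ such vectors is therefore divisible by $p^{j+4}$. Its norm is at most $H^{j+3}$, whereas
\[
p^{j+4}\ge H^{j+4}/K^{d+3}=H^{j+3}K .
\]
So the exterior product is zero, and the claim follows.

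By (ii), each class contains $O(K^{j-\theta})$ points of $T'$. Altogether,
\[
|T|\ll (H/K)^{j}K^{j-\theta}\log H=H^jK^{-\theta}\log H .
\]
This proves Proposition~\ref{pr:points}, with $\eta_1=\theta/(2d+8)$.
\hfill$\Box$

\subsection*{The lines through a point}

From now on $d\ge3$ is arbitrary. A rational line of height $h\le H$ contains $O(H^2/h)$ points of height at most $H$. Summing over dyadic values of $h$ and using Theorem~\ref{th:count}(b), we see that the lines on $X$ of height at most $\eps_2H$ contain $O(\eps_2^{d-2}H^d)$ such points in total. Also, $X$ has $O(\eps_2^dH^d)$ points of height at most $\eps_2H$.

Remove both kinds of points from $P_1$. If the constant $\eps_2$ is small enough, the remaining set $P$ has $\gg H^d$ points.

\begin{lemma}\label{le:through}
There is a constant $C$ such that every $x\in P$ lies on at least $r$, and at most $O(1)$, rational lines on $X$ of height at most $CH$.
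\end{lemma}

\noindent{\bf Proof.}
Consider the lattice
\[
M_x=\{v\in\Z^N: B(x,v)=0\}/\Z x
\]
of rank $d$, where the norm $\|v\|$ is the distance from $v$ to $\R x$. The lattice in braces has determinant $\asymp|x|$, so $\det M_x\asymp1$. The form $Q$ descends to a nondegenerate integral form on $M_x$, and $|Q(v)|\le\|v\|^2$. The rational lines on $X$ through $x$ correspond to the primitive zeros $\pm v$ of $Q$ in $M_x$, and the height of such a line is $|x|\,\|v\|$.

Every nonzero $v\in M_x$ has $\|v\|\ge\eps_2$. For zeros of $Q$ this holds by the definition of $P$, and for other vectors we have $\|v\|\ge1$. So the vectors of a reduced basis of $M_x$ have norms $\asymp1$. In this basis, $Q$ is one of finitely many integral forms.

Over $\Q$, the form $Q$ on $\Q^N$ contains two orthogonal hyperbolic planes, and it is the sum of one hyperbolic plane and the form on $M_x\otimes\Q$. By Witt's cancellation theorem, the latter has a nontrivial rational zero. Since $d\ge3$, it has infinitely many pairwise nonproportional ones. As only finitely many forms occur, $M_x$ has $r$ pairwise nonproportional primitive zeros of norm at most some constant $C$. This gives the lower bound.

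For the upper bound, recall that $|x|>\eps_2H$. A line through $x$ of height at most $CH$ thus has $\|v\|\le C/\eps_2$, and $M_x$ has $O(1)$ such vectors.
\hfill$\Box$

\medskip

Let $L_0$ be the set of rational lines on $X$ with height in $(\eps_2H,CH]$. Then $|L_0|\ll H^{d-1}$. Each of these lines contains $O(H)$ points of $P$, and each point of $P$ lies on at least $r$ and at most $O(1)$ of them.

\subsection*{Pruning the lines}

We regard lines as points of the Pl\"ucker space $\PP^{M-1}$, where $M=\binom N2$. No three lines of $L_0$ are collinear in this space. Indeed, three such lines would belong to a pencil, and the real plane of that pencil would be contained in $X$.

Put $\theta'=1/(4M^3)$. Obtain $L$ from $L_0$ by deleting the following lines:
\begin{enumerate}
\item[(1)] those that contain fewer than $\eps_3H$ points of $P$;
\item[(2)] those that lie in a rational plane of $\PP^{M-1}$ of height at most $H^{\theta'}$.
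\end{enumerate}
The lines in (1) contain $O(\eps_3H^d)$ points of $P$ in total.

There are $O(H^{1/4})$ planes in (2), since each is determined by its Pl\"ucker vector. In a reduced basis for one such plane, the members of $L_0$ have coordinate vectors $c\in\Z^3$ with $|c|\ll H$. Each such $c$ is orthogonal to a nonzero integer vector of norm $O(H^{1/2})$. These members are thus covered by $O(H^{3/2})$ projective lines, with at most two on each. So (2) deletes $O(H^{7/4})$ lines, and they contain $O(H^{11/4})=o(H^d)$ points of $P$.

If the constant $\eps_3$ is small enough, at least half of the points of $P$ lie on no deleted line. Hence
\begin{equation}\label{eq:rich}
|P_r(L)|\gg H^d .
\end{equation}

It remains to bound the number of lines of $L$ in a variety $Y\subset X$ of dimension $j$ and bounded degree.

\paragraph{The case $3\le j\le d-1$.}
Each line of $L$ in $Y$ contains at least $\eps_3H$ points of $P\cap Y$, and each such point lies on $O(1)$ lines of $L$. By Proposition~\ref{pr:points}, $Y$ contains $O(H^{j-1-\eta_1})$ lines of $L$.

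\paragraph{The case $j=2$.}
We may assume that $Y$ is an irreducible surface. If it is a plane, then it contains at most one real line, since otherwise it would be a real plane on $X$. If it is not a plane, then by Lemma~\ref{le:ag}(a) its lines are covered by $O(1)$ points and $O(1)$ irreducible curves of bounded degree in $\PP^{M-1}$.

A curve of degree one contains at most two members of $L$. A curve of degree at least three contains $O(H^{2/3+\eps})$ members, by Theorem~\ref{th:count}(c).

An irreducible conic that contains five members of $L$ is defined over $\Q$. By (2), it spans a rational plane of height greater than $H^{\theta'}$. In a reduced basis $b_1,b_2,b_3$ for this plane, the members of $L$ on the conic satisfy $|c_i|\le B_i$, where $B_i\asymp H/|b_i|$. All $B_i$ are at least $1$, because these members are not collinear, and $B_1B_2B_3\ll H^{3-\theta'}$. By Theorem~\ref{th:count}(d), the conic contains $O(H^{1-\theta'/4})$ members of $L$.

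\paragraph{Projection.}
With $\eta_2=\min\{\eta_1,\theta'/4\}$, we have shown that every $j$-dimensional subvariety of $X$ of bounded degree contains $O(H^{j-1-\eta_2})$ lines of $L$, for $2\le j\le d-1$.

Project $X$ to $\PP^d$ from a generic real point outside $X$, and choose a generic affine chart. Distinct lines of $L$, and distinct points of $P_r(L)$, have distinct images. The projection is a finite map of degree two. The preimage in $X$ of a $j$-dimensional variety of degree at most $D$ therefore has dimension $j$ and degree at most $2D$.

Finally, take $H$ to be a small constant multiple of $n^{1/(d-1)}$, so that $|L|\le n$. Together with \eqref{eq:rich}, this proves Theorem~\ref{th:main}, with $\eta=\eta_2/(d-1)$.
\hfill$\Box$

\section{Proof of Theorem~\ref{th:three}}\label{sec:three}

For $\xi=\xi_1+\xi_2\sqrt2$, write $\bar\xi=\xi_1-\xi_2\sqrt2$. To each vector $a=(u,v,\xi_1,\xi_2)$ we associate the line
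\[
\ell_a=\{(t,\ ut+\xi,\ \bar\xi t+v):t\in\R\}.
\]
Distinct vectors give distinct lines. Put
\[
\phi(a)=uv-\xi\bar\xi=uv-\xi_1^2+2\xi_2^2 .
\]
The lines $\ell_a$ and $\ell_b$ are coplanar exactly when $\phi(a-b)=0$. If in addition the first coordinate of $a-b$ is nonzero, then they intersect. The Pl\"ucker coordinates of $\ell_a$ are, up to signs, $1,u,v,\xi,\bar\xi$ and $\phi(a)$.

\paragraph{Lines on a surface of degree at most two.}

\begin{lemma}\label{le:coll}
If $A\subset\Z^4$ and the lines $\ell_a$, $a\in A$, are pairwise coplanar, then $A$ is collinear.
\end{lemma}

\noindent{\bf Proof.}
The differences of elements of $A$ span a rational subspace on which $\phi$ vanishes identically. A rational zero of $\phi$ with $u=0$ has $\xi=0$, so it is a multiple of $(0,1,0,0)$. If the subspace had dimension at least two, it would contain a nonzero vector with $u=0$, and hence the vector $(0,1,0,0)$. Orthogonality to this vector, with respect to $\phi$, would then force $u=0$ on the whole subspace. So the subspace would have dimension one, a contradiction.
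\hfill$\Box$

\begin{lemma}\label{le:conic}
For every surface of degree at most two, the vectors $a\in\Z^4$ for which $\ell_a$ lies on the surface are covered by two plane curves in $\C^4$, each of degree at most two.
\end{lemma}

\noindent{\bf Proof.}
If the projective closure of the surface is a plane, a pair of planes or a cone, then its lines form at most two families of pairwise coplanar lines, and Lemma~\ref{le:coll} applies.

Otherwise it is a smooth quadric. Each of its two rulings consists of the lines that meet three fixed skew lines of the other ruling. This gives three independent linear equations in $1,u,v,\xi,\bar\xi,\phi(a)$, whose solution set has dimension at most one. Eliminating $\phi(a)$ yields two independent affine equations, which define a plane or the empty set. On that plane, the third equation is nontrivial and has degree at most two.
\hfill$\Box$

\paragraph{Intersections in a cube.}
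Let $H$ be a large integer, and put $[H]=\{1,\dots,H\}$. Consider the pairs $\mu,\nu\in\Z[\sqrt2]$ for which $\mu,\bar\mu,\nu,\bar\nu$ all lie in $[\sqrt H/4,\sqrt H/2]$. There are $\asymp H^2$ such pairs, and by the usual sieve a positive proportion of them are coprime. To each coprime pair we associate the vector $e\in\Z^4$ given by
\[
u=\mu\bar\mu,\qquad v=\nu\bar\nu,\qquad \xi=\mu\bar\nu .
\]
Then $\phi(e)=0$, we have $u\ge H/16$, and all coordinates of $e$ are at most $H/4$ in absolute value. The vector $e$ is primitive, because $u,v,\xi,\bar\xi$ generate the ideal $(\mu,\nu)(\bar\mu,\bar\nu)=(1)$.

Since $\xi/v=\mu/\nu$, the vector $e$ determines the pair up to a unit. Both conjugates of this unit are bounded, so there are $O(1)$ possibilities for it. We thus obtain a set $E$ of $\asymp H^2$ vectors.

Let $G$ be the graph on $[H]^4$ whose edges are the pairs $\{a,a+e\}$ with $e\in E$. It has $\asymp H^6$ edges and maximum degree $O(H^2)$. Each edge gives an intersection point $\ell_a\cap\ell_{a+e}$. By Lemma~\ref{le:coll}, the lines of the cube through that point have parameters in $a+\Z e$, so there are at most $16$ of them. Hence each point arises from $O(1)$ edges.

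\paragraph{Sampling.}
Choose a prime $p$ with $H<p\le2H$, and a set $\Sigma\subset\F_p$ of size $\sigma$, where $1\le\sigma\le H$. Let $g$ be a uniformly random polynomial over $\F_p$, in four variables, of degree at most $12$. Its values at any $13$ distinct points are independent and uniform. Put
\[
A=\{a\in[H]^4: g(a\bmod p)\in\Sigma\},\qquad \rho=\sigma/p .
\]
The size of $A$ has mean $\rho H^4$ and variance at most $\rho H^4$. The number of edges of $G$ inside $A$ has mean $\asymp\rho^2H^6$ and variance $O(\rho^2H^6+\rho^3H^8)$. Since $\rho H^4\gg H^3$, Chebyshev's inequality shows that, with probability $1-o(1)$,
\begin{equation}\label{eq:sample}
|A|\le2\sigma H^3,\quad\text{and $A$ spans $\gg\sigma^2H^4$ edges of $G$.}
\end{equation}

There are $O(p^{11})$ lines and absolutely irreducible plane conics in $\F_p^4$ that are defined over $\F_p$. Each has at least $13$ points over $\F_p$, so $g$ is constant on it with probability at most $p^{-12}$. We can therefore fix $g$ so that \eqref{eq:sample} holds and $g$ is constant on none of these curves. By B\'ezout's theorem, $g$ then takes each value at most $12$ times on a line, and at most $24$ times on a conic.

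We claim that a plane curve of degree at most two in $\C^4$ contains at most $24\sigma$ points of $A$. Let $T$ be the set of these points. Reduction modulo $p$ is injective on $T$. If $T$ is collinear, so is its reduction, and the claim follows.

Otherwise $T$ spans a rational plane. Write the integer points of this plane as $a_0+\Z b_1+\Z b_2$; the vectors $b_1,b_2$ are independent modulo $p$. In these coordinates $T$ satisfies a nontrivial equation of degree at most two, and we may take its coefficients to be coprime integers. Reducing it modulo $p$, we find that the reduction of $T$ lies on two lines or on one absolutely irreducible conic, defined over $\F_p$. This proves the claim.

By Lemma~\ref{le:conic}, every surface of degree at most two contains at most $48\sigma$ of the lines $\ell_a$, $a\in A$.

To finish the proof, we may assume that $n$ is large, since two intersecting lines suffice for bounded $n$. We may also assume that $48\le s\le n^{1/4}$, since larger values of $s$ only weaken the restriction. Take $\sigma=\lfloor s/48\rfloor$ and $H=\lfloor(n/2\sigma)^{1/3}\rfloor$, and note that $\sigma\le H$. By \eqref{eq:sample}, we obtain at most $n$ lines with $\gg\sigma^2H^4\gg n^{4/3}s^{2/3}$ intersection points.
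\hfill$\Box$

\medskip

\noindent{\bf Remark.}
The full cube gives $n=H^4$ lines with $\gg n^{3/2}$ intersection points. By Lemmas~\ref{le:ag}(a) and~\ref{le:coll}, the parameters of its lines on a surface of degree $D$ are covered by curves of total degree $O_D(1)$. So every such surface contains $O_D(n^{1/4})$ of these lines.

\section{Proof of Theorem~\ref{th:four}}

\paragraph{The lines.}
We identify $u\in\C^3$ with the linear form $u_1X+u_2Y+u_3Z$, and use the standard symmetric bilinear form on $\C^3$. Call $u$ \emph{isotropic} if it is orthogonal to itself. Let $\HH$ be the seven-dimensional space of harmonic cubic forms in $X,Y,Z$. If $u,v,w$ are pairwise orthogonal, then the product $uvw$ belongs to $\HH$.

For non-isotropic $u$, choose an orthonormal basis $v,w$ of $u^\perp$, and let $\Lambda_u\subset\HH$ be the span of $uvw$ and $u(v^2-w^2)$. The identity
\[
(av+bw)(aw-bv)=(a^2-b^2)\,vw-ab\,(v^2-w^2)
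\]
shows that $\Lambda_u$ consists exactly of the products
\begin{equation}\label{eq:param}
u\cdot(u\times c)\cdot\bigl(u\times(u\times c)\bigr),\qquad c\in\C^3 .
\end{equation}
Let $\lambda_u$ be the corresponding line in $\PP(\HH)=\PP^6$. It is real when $u$ is real. It determines $u\in\PP^2$, as the common factor of the elements of $\Lambda_u$.

If $u$ and $v$ are orthogonal and non-isotropic, then $\lambda_u$ and $\lambda_v$ meet at the point $[uv(u\times v)]$. By unique factorization, each point arises in this way from at most three unordered pairs.

For large $n$, take at most $n/2$ points $(x,y)$ and at most $n/2$ lines $y=ax+b$ in $\R^2$ with $\gg n^{4/3}$ incidences, as in Elekes's grid example \cite{El}. Represent them by the vectors $(x,y,1)$ and $(a,-1,b)$. This gives a set $U\subset\PP^2(\R)$ of at most $n$ points with $\gg n^{4/3}$ orthogonal pairs. The real lines $\lambda_u$, $u\in U$, therefore have $\gg n^{4/3}$ intersection points.

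We will project these lines to $\PP^4$ from a generic two-dimensional subspace $M\subset\HH$. The quadrics in $\PP^4$ correspond to the nonzero quadratic forms on $\HH$ whose radical contains $M$.

\paragraph{Quadrics through a one-parameter family.}
For a curve $\Gamma\subset\PP^2$, let $I_\Gamma$ be the space of quadratic forms on $\HH$ that vanish on $\Lambda_u$ for all non-isotropic $u\in\Gamma$. Let $I$ be the space of those that vanish on every $\Lambda_u$.

\begin{proposition}\label{pr:noquad}
Let $\Gamma$ be a real line, or an irreducible curve of degree at least two other than the conic of isotropic points. Then, for generic $M$, no nonzero form in $I_\Gamma$ has $M$ in its radical.
\end{proposition}

\noindent{\bf Proof.}
Suppose first that $\Gamma$ is a real line. After a rotation, its non-isotropic points are $u=X\cos t+Y\sin t$, and we can take $v=Y\cos t-X\sin t$ and $w=Z$. Put
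\[
\zeta=X+iY,\qquad \bar\zeta=X-iY,\qquad R=4Z^2-\zeta\bar\zeta,\qquad \tau=e^{2it}.
\]
Since $u+iv=e^{-it}\zeta$ and $u-iv=e^{it}\bar\zeta$, the two generators of $\Lambda_u$ are proportional to
\[
Z\zeta^2-\tau^2Z\bar\zeta^2\qquad\text{and}\qquad \zeta^3+\tau\,\zeta R+\tau^2\,\bar\zeta R+\tau^3\bar\zeta^3 .
\]
The six cubics that appear here span a hyperplane $\HH'\subset\HH$. In suitable coordinates $(y_0,y_1,z_0,z_1,z_2,z_3)$ on $\HH'$, the spaces $\Lambda_u$ sweep out the vectors
\[
(a,\ a\tau^2,\ b,\ b\tau,\ b\tau^2,\ b\tau^3).
\]
Comparing monomials, we see that the quadratic forms on $\HH'$ that vanish on all these vectors are spanned by
\[
y_0z_2-y_1z_0,\quad y_0z_3-y_1z_1,\quad z_0z_2-z_1^2,\quad z_0z_3-z_1z_2,\quad z_1z_3-z_2^2 .
\]
At the point $(0,0,1,0,0,1)$ their differentials are $-dy_1$, $dy_0$, $dz_2$, $dz_0+dz_3$ and $dz_1$. These are independent, so the differentials are also independent at a generic point of $\HH'$.

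A generic $M$ contains a generic vector of $\HH'$ and satisfies $M+\HH'=\HH$. If $F\in I_\Gamma$ has $M$ in its radical, then the differential of $F|_{\HH'}$ vanishes at that vector. Hence $F|_{\HH'}=0$, and so $F=0$. This proves the proposition for lines.

The same computation gives
\begin{equation}\label{eq:five}
\dim I\le5 .
\end{equation}
Indeed, by \eqref{eq:param} the union of all the $\Lambda_u$ is irreducible. It spans $\HH$, since $\HH$ is an irreducible representation of $SO(3)$. So no nonzero form in $I$ is a product of linear forms, and restriction to $\HH'$ is injective on $I$.

For the remaining curves we use the following observation.

\smallskip
\noindent$(*)$ \emph{Let $\Gamma$ be a reduced curve of degree $e$ that does not contain the isotropic conic. For generic $u$, the line $u^\perp$ meets $\Gamma$ in $e$ non-isotropic points $v_i$, and the $e$ points $[uv_i(u\times v_i)]\in\lambda_u\cap\lambda_{v_i}$ are distinct.}
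\smallskip

To see this, note that $u^\perp$ is a generic line, and that two of the $e$ points coincide only if $v_i\perp v_j$. The orthogonal pairs in $\Gamma\times\Gamma$ form a family of dimension at most one, because two curves in $\PP^2$ cannot span mutually orthogonal subspaces of $\C^3$. So a generic line passes through no such pair of distinct points.

Now let $\Gamma$ be irreducible, of degree $e\ge2$. By $(*)$, a linear form that vanishes on all $\Lambda_v$ with $v\in\Gamma$ has two zeros on a generic $\lambda_u$, so it is zero. The union of these $\Lambda_v$ is irreducible, by \eqref{eq:param}. Hence every nonzero form in $I_\Gamma$ has rank at least three.

Next we show that $\dim I_\Gamma\le6$. If $e\ge3$, then $(*)$ gives $I_\Gamma=I$, and \eqref{eq:five} applies. If $e=2$, fix a generic $u_0$. The restrictions to $\Lambda_{u_0}$ of the forms in $I_\Gamma$ have two prescribed zeros, so they span a space of dimension at most one.

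Suppose that $F\in I_\Gamma$ vanishes on $\Lambda_{u_0}$, and let $v$ be a generic point of $u_0^\perp$. Then $F$ vanishes at the two points of $\lambda_v$ given by $(*)$, and also at $[vu_0(v\times u_0)]$. This third point is different from the first two, because neither $u_0$ nor $v\times u_0$ lies on $\Gamma$. So $F$ vanishes on $\Lambda_v$. Applying $(*)$ to the cubic curve $\Gamma\cup u_0^\perp$ gives $F\in I$. Thus $\dim I_\Gamma\le1+\dim I\le6$.

Finally, a form of rank at least three on $\HH$ has a radical of dimension at most four. The two-dimensional subspaces of this radical form a family of dimension at most four. So the subspaces $M$ that lie in the radical of some nonzero form in $I_\Gamma$ form a family of dimension at most $5+4=9$. The Grassmannian of all $M$ has dimension $10$, and the proposition follows.
\hfill$\Box$

\paragraph{The projection.}
Let $\mathcal G$ consist of one fixed real line, together with all irreducible curves of degree at most $8$ that contain more than $64$ points of $U$. This collection is finite, by B\'ezout's theorem. Its lines are real, and it does not contain the isotropic conic, which has no real points.

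Choose a real $M$ that is generic in the sense of Proposition~\ref{pr:noquad} for every $\Gamma\in\mathcal G$. We also require that projection from $M$ maps the lines $\lambda_u$, $u\in U$, to distinct lines, and their intersection points to distinct points. In a generic affine chart of $\PP^4(\R)$, we obtain a set $L$ of at most $n$ lines in $\R^4$ with $|P_2(L)|\gg n^{4/3}$.

Every hyperplane lies in a quadric. So consider a quadric, and let $F$ be the corresponding form on $\HH$. Let $Z_F$ be the set of $u\in\PP^2$ for which $F$ vanishes on all the products \eqref{eq:param}. It is defined by forms of degree $8$ in $u$, and it contains every $u\in U$ whose line lies on the quadric.

By the choice of $M$, the set $Z_F$ contains no member of $\mathcal G$. In particular, it is not the whole plane. It therefore consists of at most $8$ irreducible curves of degree at most $8$, each containing at most $64$ points of $U$, and at most $64$ isolated points. Hence the quadric contains at most $8\cdot64+64=576$ lines of $L$.
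\hfill$\Box$

\section{Conclusion}

The exponent $d/(d-1)$ does not depend on the presence of subvarieties at the thresholds \eqref{eq:thr}. Any structure theorem for extremal configurations must therefore settle for subvarieties that are polynomially poorer. Several questions remain.

\smallskip
\noindent{\bf (a)} Is the trade-off in Theorem~\ref{th:three} optimal for $s<n^{1/4}$? In particular, does bounded $s$ force $O(n^{4/3+\eps})$ intersection points, or at least $o(n^{3/2})$? The full cube of Section~\ref{sec:three} indicates one difficulty. By Lemma~\ref{le:coll}, the point and the plane determined by any edge of $G$ are each incident to at most $16$ lines. So the planes with $n^{1/4}$ lines are not spanned by the pairs that we count, and an upper bound would have to find them by other means.

\smallskip
\noindent{\bf (b)} Our value of $\eta$ in Theorem~\ref{th:main} is very small, and we have not tried to optimize it. For given $d$ and $j$, what is the least concentration on $j$-dimensional varieties of bounded degree that is compatible with $\Omega(n^{d/(d-1)})$ intersection points?

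\smallskip
\noindent{\bf (c)} We have kept $r$ fixed. It would be interesting to know whether the bounds of \cite{GK,SS} on $|P_r(L)|$ remain tight below the thresholds when $r$ is a small power of $n$.

\end{document}
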